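\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{open}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Canonical groups of latin bitrades]{Canonical groups of latin bitrades: rank two, small exponent, and a bound in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavenagh and Wanless associate a finite abelian group, the canonical group, to each spherical latin bitrade, and they ask which groups arise. Bonetta-Martin and McCourt constructed several families, excluded $\Z_2^n$ for $n\ge2$, and decided all groups of rank two up to three potential exceptions.

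We finish the classification in rank two: the only groups that do not occur are $\Z_2^2$, $\Z_3^2$ and $\Z_5^2$. More generally, we prove that $\Z_3^n$ and $\Z_5^n$ do not occur for any $n\ge 2$. We also show that the table of a finite group differs from any other latin square in more than $2.87\ln p$ cells, where $p$ is the least prime dividing the order of the group. This improves the constant $e$ of Dr\'apal and Kepka.

Our tools are the three sandpile groups of a trinity, and a comparison between the triangle dissections given by its white and by its black triangles.
\end{abstract}

\maketitle

\section{Introduction}

The entries in which two latin squares differ form a \emph{latin bitrade}. Regarded as triangles, these entries fit together into a closed surface, and the bitrade is \emph{spherical} if the surface is a sphere whose vertices are the rows, columns and symbols in use. Cavenagh and Wanless \cite{CW} and Dr\'apal, H\"am\"al\"ainen and Kala \cite{DHK} proved that either half of a spherical bitrade embeds in the table of a finite abelian group. There is a natural choice for this group, called the \emph{canonical group}, and Cavenagh and Wanless asked which finite abelian groups are canonical.

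Blackburn and McCourt \cite{BMcC} showed that the two halves of a spherical bitrade have isomorphic canonical groups, by relating them to the sandpile groups of certain plane digraphs. Using sandpile groups, Bonetta-Martin and McCourt \cite{BMM} realized large families of groups, including all those whose invariant factors are composite. They proved that $\Z_2^n$ is not canonical for $n\ge2$, and they left the general case of $\Z_p^n$ open for odd primes $p$. In rank two they realized every group apart from $\Z_2^2$ and three potential exceptions, among them $\Z_3^2$ and $\Z_5^2$.

Sandpile groups also control how close a latin square can be to a group table. Here surfaces of every genus must be considered. Dr\'apal and Kepka \cite{DK} proved that a trade in the table of $\Z_n$ has at least $e\ln p+3$ cells, where $p$ is the least prime factor of $n$; see also \cite{CR}. Szabados \cite{Sz} showed that the logarithmic order is correct, and McCourt \cite{McC} obtained a better constant for spherical trades.

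Our results are the following.

\begin{enumerate}
\item The groups $\Z_3^n$ and $\Z_5^n$ are not canonical for any $n\ge2$. (See Theorem \ref{thm:small}.)
\item A finite abelian group of rank two is canonical if and only if it is not $\Z_2^2$, $\Z_3^2$ or $\Z_5^2$. (See Theorem \ref{thm:ranktwo}.)
\item For trades of arbitrary genus, the leading constant $e$ of Dr\'apal and Kepka can be raised to $2.87$. (See Corollary \ref{cor:distance}.)
\end{enumerate}

Thus the question of Cavenagh and Wanless is settled in rank two and in exponents three and five. We do not settle it in general, and we do not claim that the constant $2.87$ is optimal.

\subsection{Our method}
We describe bitrades as trinities, that is, as triangulations with a proper three-coloring of the vertices. By a construction of Tutte \cite{Tutte}, each white triangle of a spherical trinity gives a dissection of an equilateral triangle, whose tiles correspond to black triangles. If the canonical group has exponent $p$, then the dissection can be drawn on a lattice triangle of side $p$. This alone does not bound the size of the trinity, because any number of black triangles may collapse to a point where six tiles meet.

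To get around this, we look at a vertex of valence four twice, once from a white and once from a black triangle. Each of the two dissections prescribes the degrees of the neighbors of the vertex. For $p=5$ the two prescriptions are compatible in only one way, and that pattern propagates through the whole trinity.

The remaining groups of rank two come from a balanced Wheatstone bridge, the network behind the crossed squared rectangles of \cite{BSST}. For the distance bound we start from the determinant estimate of Dr\'apal and Kepka. We sharpen it using short directed cycles, and we average over the three colors.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the background. Subsection \ref{ss:trinities} introduces trinities, Subsection \ref{ss:groups} their groups, and Subsection \ref{ss:dissections} their dissections. In Section \ref{s:small} we treat exponents two, three and five. In Section \ref{s:ranktwo} we complete the classification in rank two. Section \ref{s:distance} is about trades of arbitrary genus.

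\section{Preliminaries}\label{s:prelim}

\subsection{Trinities and latin bitrades}\label{ss:trinities}

\begin{defn}[Trinity]
In this paper, a \emph{trinity} is a triangulation of a closed connected oriented surface, with no multiple edges and with more than two triangles, together with a proper three-coloring of its vertices. We call the vertices \emph{points}, and we denote the color classes by $V$, $E$ and $R$.
\end{defn}

A triangle is white or black according to the cyclic order of the colors of its points, so every edge lies in one triangle of each kind. We write $t$ for the number of white triangles, which is also the number of black ones. The \emph{degree} $d(u)$ of a point $u$ is the number of white (equivalently, black) triangles containing it. Thus $u$ has $2d(u)$ neighbors, and $d(u)\ge2$.

Spherical trinities are equivalent to spherical latin bitrades \cite{CL}. By Euler's formula, a spherical trinity has $t+2$ points, and one of them has at most five neighbors. Hence it has a point of degree $2$.

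Trinities of any genus arise as follows. View two distinct latin squares $L$ and $L'$ as sets of (row, column, symbol) triples. Take a white triangle for each triple of $L\setminus L'$ and a black triangle for each triple of $L'\setminus L$. A pair of coordinates that occurs in one of these triples occurs in exactly one of each kind, and we glue the two triangles along the corresponding edge. Each component of the resulting surface is a trinity with $t\le|L\setminus L'|$. Its points are labeled by rows, columns and symbols, possibly with repetitions.

\subsection{The canonical group and the sandpile groups}\label{ss:groups}

Each edge between $E$ and $R$ lies in a black triangle with third point $v$ and in a white triangle with third point $v'$. The arcs $v\to v'$ form a connected Eulerian digraph $D_V$, in which $v$ has outdegree $d(v)$. The digraphs $D_E$ and $D_R$ are defined in the same way.

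Fix $v_0\in V$, and delete its row and column from the Laplacian of $D_V$. The cokernel of this matrix is the \emph{sandpile group} of $D_V$. Its order $\tau_V$ is the number of arborescences directed towards $v_0$, so
\begin{equation}\label{eq:trivial}
\tau_V\le\prod_{v\ne v_0}d(v).
\end{equation}
For a prime $q$, a function $f\colon V\to\Z_q$ is \emph{harmonic} if $\sum_{v\to v'}(f(v')-f(v))=0$ for each $v$. Modulo constants, the harmonic functions form a vector space whose dimension is the $q$-rank of the sandpile group.

Let $\mathcal A_W$ be the abelian group generated by the points, subject to the relations that the three points of each white triangle sum to zero. For a spherical trinity, the \emph{canonical group} $C$ is the torsion subgroup of $\mathcal A_W$. We need the following theorem of Blackburn and McCourt. K\'alm\'an, Lee and T\'othm\'er\'esz \cite[Section 3]{KLT} give explicit embeddings of the three sandpile groups in $\mathcal A_W$.

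\begin{fact}\cite{BMcC}\label{fact:group}
For a spherical trinity we have $\mathcal A_W\cong\Z^2\oplus C$, and $C$ is isomorphic to the sandpile group of each of $D_V$, $D_E$ and $D_R$. The isomorphism type of $C$ does not change if black and white are interchanged.
\end{fact}

For a function $f$ on the points and a triangle $\sigma$, let $f(\sigma)$ be the sum of the three values of $f$ on $\sigma$. Let $K$ be the matrix that sends $f$ to the vector of the values $f(\Delta)$, where $\Delta$ runs over the white triangles. In the spherical case, Fact \ref{fact:group} shows that $K$ has rank $t$ and that its cokernel over $\Z$ is isomorphic to $C$. The vector $Kf$ does not change if we add constants with sum zero to $f$ on the three color classes. Therefore, if we delete from $K$ the columns of two points of different colors, we obtain a square matrix of determinant $\pm|C|$.

The barycentric subdivision of a loopless $2$-connected plane graph $G$ is a spherical trinity, with $V$, $E$ and $R$ corresponding to vertices, edges and regions. Here $D_V$ is $G$ with every edge taken in both directions. So the sandpile group of $G$ is canonical. For example, cycles give all the groups $\Z_n$ with $n\ge2$.

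\subsection{Dissections}\label{ss:dissections}

In this subsection the trinity is spherical. The construction is due to Tutte \cite{Tutte}; see also \cite{DHK}. We include proofs because we need to keep track of the triangles that collapse.

Fix a white triangle $\Delta_0$, the \emph{root}. A \emph{solution of size} $N>0$ is a rational function $f$ on the points such that $f(\Delta_0)=N$ and $f(\Delta)=0$ for every other white triangle $\Delta$. If $NC=0$, then every root has an integer solution of size $N$.

Given a solution, assign to a point $u$ of the $i$-th color the line $\ell_u=\{\xi_i=f(u)\}$ in the plane $\xi_1+\xi_2+\xi_3=0$. The \emph{position} of an edge $uu'$ is $\ell_u\cap\ell_{u'}$. The positions of the three edges of a triangle $\sigma$ are the corners of an equilateral triangle of side $|f(\sigma)|$, in suitable units. If $f(\sigma)=0$, the three positions coincide, and we say that $\sigma$ \emph{collapses} there. The root gives the \emph{big triangle}, and the black triangles that do not collapse give the \emph{tiles}.

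A \emph{cross} is a common corner of six tiles. A \emph{segment} is a maximal straight line segment made up of sides of tiles. A \emph{separating triangle} of the trinity is a $3$-cycle that does not bound a face.

\begin{lemma}\label{lem:dissection}
For any solution of size $N$, the following hold.
\begin{enumerate}
\item[(a)] The tiles dissect the big triangle.
\item[(b)] The three black triangles $\nabla$ that share an edge with the root give the tiles at the corners of the big triangle, and they satisfy $0<f(\nabla)<N$.
\item[(c)] Suppose that there is no separating triangle. Then black triangles collapse only at crosses. For each segment that contains no cross, there is a point $u$ whose black triangles are exactly the tiles with a side on that segment.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) List the edges at a point $u$ in positive cyclic order. Their positions form a closed walk on $\ell_u$. The nonzero steps of this walk are sides of the triangles at $u$ that do not collapse. In this way the boundary of each tile, and of the big triangle, is oriented cyclically, in a sense determined by the cyclic order of the colors. Any two of these triangles are related by a translation or a homothety, and such maps preserve the orientation of the plane. So all tiles are oriented in one sense and the big triangle in the other.

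The closed walks add up to zero as a $1$-chain. Taking winding numbers, we see that a generic point of the plane lies in one tile if it is inside the big triangle, and in none otherwise.

(b) For a position $P$, let $Z_P$ be the set of triangles that collapse at $P$. Its boundary modulo $2$, denoted by $\partial Z_P$, consists of the edges with position $P$ that lie in exactly one triangle that does not collapse. This is a cycle modulo $2$ in a simple graph, so it cannot have exactly two edges. It is empty only if $Z_P$ is empty.

If $P$ is a corner of the big triangle, then exactly one tile has a corner at $P$. Its edge at $P$ must be the same as the edge of the root at $P$, since otherwise $\partial Z_P$ would have two edges. In particular $Z_P=\emptyset$. The three neighbors of the root are distinct, so each is smaller than the big triangle.

(c) Suppose that $Z_P\neq\emptyset$ and that $P$ is not a cross. Then $P$ is a corner of exactly three tiles, and $\partial Z_P$ is a $3$-cycle. It bounds a face. As at least four triangles do not collapse, $Z_P$ consists of this face alone. Its neighbors are black, so it is white.

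For the last statement, note that by (a), the walk around $u$ passes a generic point of $\ell_u$ at most once in each direction. Since the walk is closed, it covers an interval exactly once in each direction. Thus every segment is divided into intervals that belong to different points of the trinity. A side of the big triangle is a single interval, as it is one step of a walk. Two intervals of an inner segment can only meet where tiles have corners on both sides of the line, that is, at a cross. Hence a segment without a cross is the interval of a single point $u$, and no black triangle at $u$ collapses.
\end{proof}

\section{Elementary abelian groups of exponent at most five}\label{s:small}

\begin{thm}\label{thm:small}
If $p\in\{2,3,5\}$ and $n\ge2$, then $\Z_p^n$ is not the canonical group of any spherical latin bitrade.
\end{thm}

The case $p=2$ is due to Bonetta-Martin and McCourt \cite{BMM}. We first check that part (c) of Lemma \ref{lem:dissection} applies.

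\begin{lemma}\label{lem:separating}
A spherical trinity whose canonical group has prime exponent has no separating triangle.
\end{lemma}

\begin{proof}
Let $p$ be the exponent, and suppose that $\gamma$ is a separating triangle. On one side of $\gamma$, count the edges of the black triangles and the edges of the white triangles. Both counts are divisible by $3$, and inner edges contribute equally. So on that side, the triangles along $\gamma$ are all black or all white.

Close up the side where they are black by a new white triangle $\Delta_1$, and close up the other side by a new black triangle $\nabla_2$. We obtain spherical trinities $T_1$ and $T_2$, with canonical groups $C_1$ and $C_2$.

Delete from $K$ the columns of two points of $\gamma$. The result is block triangular, and one diagonal block is the corresponding matrix of $T_2$. The other is the corresponding matrix of $T_1$ without the row of $\Delta_1$ and the column of the third point of $\gamma$. That row has a single nonzero entry, equal to $1$ and lying in that column. Hence $|C|=|C_1||C_2|$, and $C_1$ is a $p$-group.

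Now choose as root a white triangle of $T_2$ next to $\nabla_2$, and take an integer solution $f$ of size $p$ on the original trinity. Its restriction to $T_2$ is a solution, so $k=f(\nabla_2)$ satisfies $0<k<p$ by Lemma \ref{lem:dissection}(b). Its restriction to $T_1$ is an integer solution of size $k$ with root $\Delta_1$. There is also one of size $|C_1|$, which is coprime to $k$. An integer combination of the two is an integer solution of size $1$, contradicting Lemma \ref{lem:dissection}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Suppose that a spherical trinity has $C\cong\Z_p^n$, where $p\le5$ and $n\ge2$. By Lemma \ref{lem:separating} it has no separating triangle.

Some color class has at most $(t+2)/3$ points, and their degrees add up to $t$. Apply \eqref{eq:trivial} to this class, with $v_0$ of largest degree. We find that $|C|\le2$ if $t=4$, that $|C|\le3$ if $t=6$, and that $|C|\le2\cdot3\cdot3=18$ if $t\le11$.

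Let $u$ be any point of degree $2$. Take a white root containing $u$, and an integer solution of size $p$. Choose lattice coordinates so that the big triangle is given by $x,y\ge0$ and $x+y\le p$, and so that $\ell_u$ is the line $x+y=p$. The two black triangles at $u$ give corner tiles, and their sides cover this side of the big triangle. Their side lengths $a$ and $b$ therefore satisfy $a+b=p$. We may assume that $a\le b$ and that the remaining tiles dissect the parallelogram
\[
\Pi=[0,b]\times[0,a].
\]
Every cross is a lattice point in the interior of $\Pi$.

If $a=1$, then there is no cross and all tiles in $\Pi$ have side $1$. By Lemma \ref{lem:dissection}(c) we get $t=2p$, and the bounds above give $|C|<p^2$. This finishes the cases $p=2$ and $p=3$.

So let $p=5$, $a=2$ and $b=3$. The interior lattice points of $\Pi$ are $(1,1)$ and $(2,1)$. If neither is a cross, then $\Pi$ contains a tile of side $2$, and hence at most nine tiles. Then $t\le11$ and $|C|<25$. So there is a cross.

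There are four lattice triangles of side $2$ in $\Pi$. Two of them have both $(1,1)$ and $(2,1)$ on their boundary. The other two are
\[
S=\operatorname{conv}\{(0,0),(2,0),(0,2)\}\quad\text{and}\quad S'=\operatorname{conv}\{(3,2),(1,2),(3,0)\}.
\]
The boundary of $S$ contains $(1,1)$, and the boundary of $S'$ contains $(2,1)$. Hence there are three possibilities: all tiles in $\Pi$ have side $1$, or $S$ is the only exception, or $S'$ is the only exception.

The four neighbors of $u$ correspond to the segments on the lines $x=0$, $y=0$, $x=3$ and $y=2$. Call them $X_0$, $Y_0$, $X_3$ and $Y_2$. The white triangles at $u$ are $uX_0Y_0$ and $uX_3Y_2$, and the black ones are $uX_0Y_2$ and $uX_3Y_0$. None of the four segments contains a cross, so we can read off the degrees by counting tiles:
\[
\begin{array}{l|cccc}
 & d(X_0)&d(X_3)&d(Y_0)&d(Y_2)\\ \hline
\text{only unit tiles in }\Pi&3&3&4&4\\
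S\text{ is a tile}&2&3&3&4\\
S'\text{ is a tile}&3&2&4&3
\end{array}
\]

\begin{claim}
Only the first row of the table can occur.
\end{claim}

\begin{proof}
In each of the last two rows, $u$ has exactly one neighbor $u'$ of degree $2$. The third point of the white triangle on $uu'$ has degree $3$, and the third point of the black triangle on $uu'$ has degree $4$.

By Fact \ref{fact:group}, everything above also holds with black and white interchanged. Since $u$ has a neighbor of degree $2$, we are again in one of the last two rows. Now we find that the third point of the black triangle on $uu'$ has degree $3$, a contradiction.
\end{proof}

So all tiles in $\Pi$ have side $1$. The tile at $(0,0)$ comes from the black triangle on the edge $X_0Y_0$. Its third side, from $(1,0)$ to $(0,1)$, is an entire segment without a cross, so the third point of this triangle has degree $2$. The tile at $(3,2)$ and its side from $(2,2)$ to $(3,1)$ show the same for the black triangle on $X_3Y_2$. Interchanging black and white, we get the same conclusion for the white triangles on $X_0Y_2$ and $X_3Y_0$.

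Say that $u\in E$. We have shown that every neighbor of $u$ in $D_E$ has degree $2$. The argument applies to each of these in turn, and $D_E$ is connected, so all points of $E$ have degree $2$. Each of them has its two neighbors of one color of degree $3$, and its two neighbors of the other color of degree $4$. Points that are adjacent in $D_E$ share a neighbor of each color. Hence, after possibly interchanging $V$ and $R$, all points of $V$ have degree $3$ and all points of $R$ have degree $4$.

The trinity is therefore the barycentric subdivision of a cubic plane graph whose regions are quadrilaterals. Such a graph is bipartite, and the characteristic function of one vertex class is nonconstant and harmonic modulo $3$. Thus $3$ divides $|C|=5^n$, which is a contradiction.
\end{proof}

\section{Groups of rank two}\label{s:ranktwo}

\begin{thm}\label{thm:ranktwo}
A finite abelian group of rank two is the canonical group of a spherical latin bitrade if and only if it is not isomorphic to $\Z_2^2$, $\Z_3^2$ or $\Z_5^2$.
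\end{thm}

We use the following two families of Bonetta-Martin and McCourt.

\begin{thm}\cite{BMM}\label{thm:BMM}
A nontrivial finite abelian group is canonical if all of its invariant factors are composite. The group $\Z_p^n\oplus\Z_{pa_1}\oplus\dots\oplus\Z_{pa_k}$, written in Smith normal form, is canonical if $k\ge1$, if $p,a_1,\dots,a_k\ge2$, and if $n\le1+2\sum_i(a_i-1)$.
\end{thm}

In rank two, these families miss only the groups $\Z_p^2$ with $p$ prime. Almost all of those are realized in \cite{BMM} by further constructions. The next proposition covers every $p\ge7$ at once and leaves no potential exception.

\begin{prop}\label{prop:bridge}
For every prime $p\ge7$, there is a loopless $2$-connected plane graph with sandpile group $\Z_p^2$.
\end{prop}

\begin{proof}
Start with a hexagon whose vertices are $a,b,b',d,c',c$, in this cyclic order. Outside the hexagon, join $a$ to $d$ by a path $X$ of length $k=(p-3)/2$. Inside, join $b$ to $c$ by a graph $Y$ chosen as follows.
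\begin{itemize}
\item If $p\equiv1\pmod3$, then $Y$ is a path of length $(p-4)/3$.
\item If $p=6j+11$ with $j\ge0$, then $Y$ is a path of length $j+1$ with one edge doubled.
\end{itemize}
The resulting plane graph $G$ is loopless and $2$-connected.

Let $m$ be the number of spanning trees of $Y$, and let $s$ be the number of its two-component spanning forests that separate $b$ from $c$. Then $(m,s)$ is $(1,(p-4)/3)$ or $(2,2j+1)$. In both cases $3s+4m=p$. The corresponding numbers for $X$ are $1$ and $k$.

The hexagon has $6$ spanning trees. This number becomes $9$ if we identify $a$ with $d$, it becomes $8$ if we identify $b$ with $c$, and it becomes $12$ if we do both. Sort the spanning trees of $G$ by whether they connect the ends of $X$ within $X$, and the ends of $Y$ within $Y$. Their number is
\[
6ks+9s+8km+12m=(2k+3)(3s+4m)=p^2.
\]

It remains to find two harmonic functions modulo $p$ that are independent modulo constants. On the hexagon we put
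\[
\begin{array}{c|rrrrrr}
 &a&b&b'&d&c'&c\\ \hline
f_1&0&1&2&3&2&1\\
f_2&0&2&1&0&-1&-2
\end{array}
\]
Let $f_1$ be $1$ on $Y$, and let it increase by $2$ along each edge of $X$ from $d$ to $a$. This is consistent because $3+2k=p$.

Let $f_2$ be $0$ on $X$. Along $Y$, from $b$ to $c$, let it increase by $3$ across each simple edge and by $3/2$ across the doubled edge. The total increase is $3s/m\equiv-4\pmod p$, as required.

A direct check at the six vertices of the hexagon shows that both functions are harmonic. They vanish at $a$, and their values at $d$ and $b$ show that they are independent. So the sandpile group of $G$ has order $p^2$ and $p$-rank at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Write the group as $\Z_m\oplus\Z_n$, where $m\ge2$ and $m$ divides $n$. If $m$ is composite, then so is $n$, and the first family of Theorem \ref{thm:BMM} applies. If $m$ is prime and $n>m$, the second family applies. If $m=n=p$ is prime, then the group is canonical for $p\ge7$ by Proposition \ref{prop:bridge}, and it is not canonical for $p\le5$ by Theorem \ref{thm:small}.
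\end{proof}

Proposition \ref{prop:bridge} also shows that Theorem \ref{thm:small} does not extend to any larger prime.

\begin{open}
Is $\Z_7^n$ canonical for only finitely many $n$?
\end{open}

\section{Trades of arbitrary genus in group tables}\label{s:distance}

In this section a trinity may have any genus. The estimate \eqref{eq:trivial} gives $\ln\tau_V\le t/e$, and $1/e=0.3678\ldots$. We improve on this for the average of the three colors.

\begin{thm}\label{thm:average}
Every trinity satisfies $\frac13\ln(\tau_V\tau_E\tau_R)<0.3481\,t$.
\end{thm}

Before the proof, we derive the bound on distances.

\begin{cor}\label{cor:distance}
Let $L$ be the table of a nontrivial finite group, and let $p$ be the least prime that divides its order. Any other latin square with the same rows, columns and symbols differs from $L$ in more than $2.87\ln p$ cells.
\end{cor}

\begin{proof}
Two latin squares differ in at least four cells, so we may assume that $p$ is odd. Take one of the trinities described in Subsection \ref{ss:trinities}. Its points have labels $\lambda(u)$ in the group, and the equation $\lambda(v)\lambda(e)=\lambda(r)$ holds on each white triangle $ver$ and fails on each black one.

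We may multiply the row and symbol labels on the left by one group element, and the column and symbol labels on the right by another. In this way we arrange that all three labels of some white triangle are the identity. The labels still generate a nontrivial subgroup. It has odd order, so by the Feit--Thompson theorem it has a homomorphism onto $\Z_q$ for some prime $q\ge p$. Apply this homomorphism to the labels, and change the sign on $R$. We obtain a function $f$ with values in $\Z_q$ such that $f(\Delta)=0$ for all white $\Delta$. It is nonzero, but it vanishes at a point of each color, so it is nonconstant on some color class.

If the arc $v\to v'$ comes from the black triangle $\nabla$, then $f(v')-f(v)=-f(\nabla)$. The same holds in $D_E$ and $D_R$. Therefore $f(\nabla)\neq0$ for some $\nabla$, and $f$ is nonconstant on all three classes.

Each neighbor of $v$ lies in one black and one white triangle at $v$. So the sum of $f(\nabla)$ over the black triangles at $v$ equals the same sum over the white ones, which is zero. Thus $f$ is harmonic on each class, and $q$ divides $\tau_V$, $\tau_E$ and $\tau_R$. Theorem \ref{thm:average} now gives $\ln p<0.3481\,t$, and $1/0.3481>2.87$.
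\end{proof}

For $u\in E\cup R$, let $w_V(u)$ be the product of $1/d(v)$ over the $d(u)$ neighbors $v$ of $u$ in $V$.

\begin{lemma}\label{lem:cycles}
We have
\[
\ln\tau_V\le\sum_{v\in V}\ln d(v)-\sum_{\substack{u\in E\cup R\\ d(u)\in\{3,4\}}}w_V(u).
\]
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of the simple random walk on $D_V$, with the row and column of $v_0$ deleted. As $D_V$ is strongly connected, the spectral radius of $P$ is less than $1$. Hence
\[
\ln\tau_V=\sum_{v\ne v_0}\ln d(v)+\ln\det(I-P)=\sum_{v\ne v_0}\ln d(v)-\sum_{k\ge1}\frac{\operatorname{tr}P^k}{k}.
\]
The last sum has nonnegative terms, and each directed cycle that avoids $v_0$ contributes to it the product of its transition probabilities.

For $u\in E\cup R$, the arcs given by the edges at $u$ form a directed cycle of weight $w_V(u)$. These cycles are distinct, because each has at least two arcs and two of them share at most one. Exactly $2d(v_0)$ of them pass through $v_0$. Among those, each cycle with $d(u)\ge3$ has weight at most $1/(4d(v_0))$. Their total weight is thus at most $1/2$, which is less than $\ln d(v_0)$. So we may include both $v_0$ and these cycles in the bound.
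\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
We distribute the terms of Lemma \ref{lem:cycles} among the white triangles. For $d\ge2$, put $h(d)=(\ln d)/d$ and
\[
\psi_3(d)=\max\Bigl\{\tfrac1{64}\bigl(\tfrac13+\ln\tfrac4d\bigr),\,-\tfrac1{30}\Bigr\},\qquad
\psi_4(d)=\max\Bigl\{\tfrac1{81}\bigl(\tfrac14+\ln\tfrac3d\bigr),\,-\tfrac1{40}\Bigr\}.
\]
Put $\psi_k=0$ for $k\notin\{3,4\}$. We claim that for $k\in\{3,4\}$ and $d_1,\dots,d_k\ge2$,
\begin{equation}\label{eq:tangent}
\prod_{i=1}^k\frac1{d_i}\ge\sum_{i=1}^k\psi_k(d_i).
\end{equation}
If every maximum is attained by its first term, this is the inequality $e^x\ge1+x$. Otherwise the right side is negative, because $\psi_k$ is nonincreasing, $2\psi_3(2)<\frac1{30}$ and $3\psi_4(2)<\frac1{40}$.

The neighbors of $u$ in a given color class correspond bijectively to the white triangles at $u$. Add up Lemma \ref{lem:cycles} for the three colors, and apply \eqref{eq:tangent}. We obtain
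\[
\ln(\tau_V\tau_E\tau_R)\le\sum_{\Delta\text{ white}}\bigl(\varphi(a,b)+\varphi(b,c)+\varphi(c,a)\bigr),
\]
where $a,b,c$ are the degrees of the points of $\Delta$, and
\[
\varphi(a,b)=\frac{h(a)+h(b)}2-\psi_a(b)-\psi_b(a).
\]

It is enough to show that $\varphi(a,b)<0.3481$ for all $a,b\ge2$. If neither argument is $3$ or $4$, then $\varphi(a,b)\le h(2)<0.3466$. The following values are rounded up:
\[
\begin{array}{c|cccccc}
b&2&3&4&5&6&7\\ \hline
\varphi(3,b)&0.3404&0.3468&0.348095&0.3424&0.3336&0.3257\\
\varphi(4,b)&0.3385&0.348095&0.3476&0.3375&&
\end{array}
\]
Finally, $h$ is decreasing for $d\ge3$. So for $b\ge8$ we have
\[
\varphi(3,b)\le\frac{h(3)+h(8)}2+\frac1{30}<0.3465,
\]
and for $b\ge6$ we have
\[
\varphi(4,b)\le\frac{h(4)+h(6)}2+\frac1{40}<0.3477.\qedhere
\]
\end{proof}

\end{document}
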